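\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{\mathfrak h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\title{Irreducibility and algebraic independence for Schlesinger systems with a residue of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsuda's Hamiltonian system ${\cal H}_{L,N}$ has hypergeometric solutions on a hyperplane of its parameter space. We prove that for very general parameters it has no special solutions at all: the canonical coordinates of any number of distinct solutions are algebraically independent. More generally, we prove this for every Schlesinger system, of any size and with at least four poles, that has one residue of rank one and algebraically independent exponents at infinity. The other residues are arbitrary non-scalar semisimple matrices whose distinct eigenvalues have irrational differences. The proof rests on a degeneration to Thomae's hypergeometric system and on its contiguity relations.
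\end{abstract}

\section{Introduction}

Let $L\ge2$ and $n\ge2$. The Schlesinger system
\begin{equation}\label{eq:sch}
\frac{\partial A_i}{\partial u_j}=\frac{[A_i,A_j]}{u_i-u_j}\quad(i\ne j),
\qquad \sum_{j=0}^n\frac{\partial A_i}{\partial u_j}=0
\qquad(0\le i\le n)
\end{equation}
governs the isomonodromic deformations of the $L\times L$ Fuchsian system
\begin{equation}\label{eq:fuchs}
\frac{\partial\Phi}{\partial z}=\sum_{i=0}^n\frac{A_i}{z-u_i}\,\Phi .
\end{equation}
It preserves the conjugacy class of each $A_i$ and the eigenvalues $\mu_1,\dots,\mu_L$ of $A_0+\dots+A_n$. We assume that $A_0$ has rank one, and that $A_i$ lies in a non-scalar semisimple conjugacy class $O_i$ for $1\le i\le n$. We impose two conditions.
\begin{itemize}
\item[(H1)] Two distinct eigenvalues of the same $O_i$ never differ by a rational number.
\item[(H2)] The numbers $\mu_1,\dots,\mu_L$ are algebraically independent over the field generated by the eigenvalues of $O_1,\dots,O_n$.
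\end{itemize}
Solutions are considered up to conjugation. Their \emph{coordinates} are the traces of all words in $A_0,\dots,A_n$, and they may lie in any differential extension of $\C(u)$, for instance a field of meromorphic functions. The phase space has dimension
\[
2d=\sum_{i=1}^n\dim O_i-L(L-1).
\]

\begin{thm}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. The coordinates of any $k$ distinct solutions of \eqref{eq:sch} with the same exponents generate a field of transcendence degree $2dk$ over $\C(u)$.
\end{thm}

The theorem concerns every solution, with no condition on initial values or monodromy. It gives irreducibility in the sense of Painlev\'e and Umemura \cite{ume}.

\begin{cor}\label{cor:irr}
Assume {\rm(H1)} and {\rm(H2)}. Over any differential field containing $\C(u)$, the coordinates of a solution have transcendence degree $0$ or $2d$. No solution can be reached from $\C(u)$ by a finite tower of algebraic extensions, strongly normal extensions, and differential extensions of transcendence degree less than $2d$.
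\end{cor}

Strongly normal extensions include those obtained by solving linear equations or by substituting into abelian functions.

Our motivating example is the polynomial Hamiltonian system ${\cal H}_{L,N}$ of Tsuda \cite{tsu1,tsu2}. It has times $x_1,\dots,x_N$, canonical variables $q_a^{(i)},p_a^{(i)}$ $(1\le i\le N,\ 1\le a\le L-1)$, and Hamiltonians
\[
x_iH_i=\sum_{a=0}^{L-1}e_aq_a^{(i)}p_a^{(i)}
+\sum_{j=0}^N\sum_{a<b}q_a^{(i)}p_a^{(j)}q_b^{(j)}p_b^{(i)}
+\sum_{j\ne i}\frac{x_j}{x_i-x_j}\sum_{a,b}q_a^{(i)}p_a^{(j)}q_b^{(j)}p_b^{(i)} .
\]
Here $0\le a,b\le L-1$, $0\le j\le N$, and
\[
x_0=q_a^{(0)}=q_0^{(i)}=1,\quad
p_a^{(0)}=\kappa_a-\sum_{i\ge1}q_a^{(i)}p_a^{(i)},\quad
p_0^{(i)}=\theta_i-\sum_{a\ge1}q_a^{(i)}p_a^{(i)},
\]
with $\sum e_a=(L-1)/2$ and $\sum\kappa_a=\theta_0+\dots+\theta_N$. Tsuda found hypergeometric solutions when $\kappa_0=\theta_1+\dots+\theta_N$. Our result shows that special solutions can occur only under arithmetic conditions on the parameters.

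\begin{thm}\label{thm:HLN}
Suppose that $\theta_1,\dots,\theta_N$ and the differences $e_a-e_b$ $(a\neq b)$ are not rational, and that $\kappa_0,\dots,\kappa_{L-1}$ are algebraically independent over $\Q(e,\theta_1,\dots,\theta_N)$. Then the $2N(L-1)k$ canonical coordinates of any $k$ distinct solutions of ${\cal H}_{L,N}$ are algebraically independent over $\C(x)$.
\end{thm}

\begin{remark}
For the sixth Painlev\'e equation ${\cal H}_{2,1}$, irreducibility is due to Watanabe \cite{wat}. Algebraic independence of distinct solutions, when all four parameters are generic, is due to Nagloo \cite{nag}, following Nagloo--Pillay \cite{np}. Cantat--Loray \cite{cl} approached irreducibility through braid group dynamics. In rank two the algebraic solutions have been classified \cite{lt,lll,bm}; see \cite{cou} for their relation to finite braid orbits. In arbitrary rank, Dubrovin--Mazzocco \cite{dm} described the reductions caused by reducible or scalar monodromy, and posed irreducibility as an open problem. We know no earlier result on the independence of all solutions in arbitrary rank.

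Several of our tools are classical. The gluing in Sect.~\ref{sect:glue} is a form of the asymptotic analysis of Sato--Miwa--Jimbo \cite{smj} and Jimbo \cite{jim}, and Corollary~\ref{cor:twist} is a nonlinear analogue of Schlesinger's density theorem. We also use Levelt's rigidity argument \cite{lev} and Goldman's twist flows \cite{gol}. The main new point is that gluing data may be replaced by their Zariski closure. This leads from any invariant subvariety to monodromy data in which the pole $u_0$ disappears.
\end{remark}

\begin{remark}
Condition (H1) cannot simply be dropped: the sixth Painlev\'e equation has algebraic solutions with dihedral monodromy when two exponent differences equal $1/2$ and the other two are arbitrary. The rank one residue is essential to our proof. We do not settle the irreducibility problem for systems having no such residue.
\end{remark}

In Sect.~\ref{sect:mon} we restate Theorem~\ref{thm:main} in terms of invariant subvarieties and monodromy. Sect.~\ref{sect:glue} contains the gluing construction. In Sect.~\ref{sect:deg} we remove the pole $u_0$, and in Sect.~\ref{sect:proof} we complete the proofs. Two appendices contain the contiguity relations and some linear algebra.

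\section{Invariant subvarieties and monodromy}\label{sect:mon}

In this section we let $\mu$ vary and pass to monodromy data. From now on (H1) is always assumed.

\subsection{Reformulation}

Let $U$ be the space of distinct points $(u_0,\dots,u_n)$. Let $\cal X$ be the variety consisting of $\mu\in\C^L$ together with $k$ tuples $(A_0,\dots,A_n)$, each satisfying
\[
\operatorname{rank}A_0\le1,\qquad A_i\in O_i,\qquad \det\Big(\lambda-\sum A_i\Big)=\prod_a(\lambda-\mu_a).
\]
We regard the $k$ tuples as the blocks of one block diagonal tuple of size $kL$. All matrices below are block diagonal in this sense.

An irreducible closed subvariety $Z\subset{\cal X}\times U$ is \emph{invariant} if it is stable under conjugation by $GL_L^k$ and under the vector fields \eqref{eq:sch}. It is \emph{diagonal} if two of the blocks have the same coordinates on $Z$.

\begin{thm}\label{thm:geom}
If $Z$ is invariant, is not diagonal, and dominates the $\mu$-space $\C^L$, then $\dim Z=n+1+L+k(2d+L^2-1)$.
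\end{thm}

This implies Theorem~\ref{thm:main}, as follows. Under (H2) all tuples are irreducible (see below), so the traces are coordinates on the space of conjugacy classes \cite{pro}. The Zariski closure of $k$ distinct solutions therefore gives an invariant, non-diagonal $Z_0$ over the given $\mu$. Its dimension is $n+1+k(L^2-1)$ plus the transcendence degree in question.

The equations of $Z_0$, and the identities expressing its invariance, involve finitely many constants. By (H2), $Z_0$ is thus the generic member of a family of invariant varieties whose base dominates $\C^L$. Restrict the family to a general subvariety of the base that is generically finite over $\C^L$. This produces a $Z$ as in Theorem~\ref{thm:geom} with $\dim Z=\dim Z_0+L$.

For the rest of the paper, $Z$ is as in Theorem~\ref{thm:geom}.

\subsection{Monodromy data}

Let $\cal C$ be the product of the classes $\exp(2\pi iO_j)$, $1\le j\le n$. Let $\cal R$ be the irreducible variety of invertible matrices $R=1+vw$, where $v$ is a column and $w$ a row. For $M=(M_1,\dots,M_n)\in\cal C$ put
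\[
C=M_1\cdots M_n,\qquad m_a=e^{2\pi i\mu_a}.
\]
Let $\Xi$ be the finite set of products of at most $nL$ eigenvalues of the $M_j$. Let $\Omega\subset\C^L$ consist of those $\mu$ for which the $m_a$ are distinct and no nonempty subfamily of them has product in $\Xi$. Define
\[
{\cal Y}=\{y=(\mu;R,M)\in\Omega\times{\cal R}^k\times{\cal C}^k \mid \text{each block of $RC$ has eigenvalues } m_1,\dots,m_L\}.
\]
In each block $\det R\ne1$, and $(R,M)$ is irreducible. Indeed, given a proper invariant subspace, $R$ would act trivially on it or on the quotient, and there $\det RC\in\Xi$. Hence $\cal Y$ is a manifold, submersive over $\Omega$, with fibres of dimension $k(2d+L^2-1)$.

Normalize the solution of \eqref{eq:fuchs} as $(1+O(1/z))z^{A_0+\dots+A_n}$. Write $R$ for its monodromy around $u_0$ and $M_j$ for that around $u_j$. Let $\tilde U$ be the universal cover of $U$.

A pair $(y,u)\in{\cal Y}\times\tilde U$ determines a logarithmic connection with the prescribed exponents on a bundle of degree zero. We call $y$ \emph{solvable at $u$} if this bundle is trivial. We use Malgrange's theorem \cite{mal} in the following form. The non-solvable pairs form an analytic set. The monodromy map identifies ${\cal X}|_\Omega\times\tilde U$ with its complement, and takes solutions of \eqref{eq:sch} into the sets $\{y\}\times\tilde U$. The inverse map is meromorphic on each component of ${\cal Y}\times\tilde U$ on which it is somewhere defined.

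The pure braid group $\Gamma=\pi_1(U)$ acts algebraically on $(R,M)$ and preserves $RC$. Let $Y\subset\cal Y$ be the closure of the set of monodromy data of points of $Z$ over $\Omega$.

\begin{lemma}\label{lem:Y}
The set $Y$ is analytic and stable under $GL_L^k$ and $\Gamma$. It has finitely many irreducible components, permuted transitively by $\Gamma$. Each has dimension $\dim Z-n-1$ and dense image in $\Omega$. If $y\in Y$ is solvable at $u$, the corresponding Fuchsian system lies in $Z$.
\end{lemma}

\begin{proof}
Pull $Z|_\Omega$ back to $\tilde U$. By meromorphy, the closure of its image in ${\cal Y}\times\tilde U$ is analytic. By invariance, this closure has the form $Y\times\tilde U$. The smooth locus of $Z|_\Omega$ is connected. Its fundamental group maps onto a subgroup of finite index in $\Gamma$, as holds for any dominant morphism of smooth varieties \cite[Lemma 4.19]{deb}. This gives finiteness and transitivity. The other assertions follow, since $\Gamma$ preserves $\mu$.
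\end{proof}

It suffices to show that some component of $Y$ is open in $\cal Y$. Since solvability is invariant under scaling of $z$, we can fix
\[
u^*=(1,\xi_1,\dots,\xi_n),\qquad 0<|\xi_i|<1,
\]
at which the general point of every component of $Y$ is solvable.

A \emph{very general} point is one outside a countable union of nowhere dense locally closed analytic subsets. At such a point, each of the countably many relations that we consider either fails or holds identically nearby. Very general points of $Y$ are taken to be smooth, solvable at $u^*$, and regular for the projection to $\Omega$.

\subsection{Braids and twist flows}

For $1\le l\le n$ write $M'=M_1\cdots M_l$ and $M''=M_{l+1}\cdots M_n$. Combine the full twist of $u_0,\dots,u_l$ with the inverse full twist of $u_1,\dots,u_l$. The resulting braid $\beta_l$ acts by
\begin{equation}\label{eq:beta}
R\mapsto(RM')R(RM')^{-1},\qquad M_j\mapsto RM_jR^{-1}\ \ (j\le l),
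\end{equation}
and fixes the other $M_j$. Thus $C(\beta_ly)=RM'R^{-1}M''$.

Let $\Gamma_0=\langle\beta_1,\dots,\beta_n\rangle$. An element $\beta\in\Gamma_0$ conjugates $R$ by a word in $R$ and $M$. Setting $R=1$ in this word gives an element $\gamma_\beta$ of the free group $F$ on $M_1,\dots,M_n$. As $\beta$ runs over a subgroup of finite index in $\Gamma_0$, $\gamma_\beta$ runs over one in $F$.

Let $T_y$ be the tangent space at $y$ to the fibre of ${\cal Y}\to\Omega$, modulo conjugation. It carries the $\Gamma$-invariant symplectic form $\omega$ of \cite{gol,ghjw}. If $\eta$ commutes with $C$, let $X_\eta\in T_y$ be given by $\dot R=[\eta,R]$, $\dot M=0$. With a suitable normalization of $\omega$, Goldman's formula reads
\begin{equation}\label{eq:gold}
\omega(X_\eta,X)=\tr(\eta\,C^{-1}\dot C)\qquad\text{for } X=(\dot R,\dot M)\in T_y .
\end{equation}

We call $y$ \emph{nondegenerate} if $C$ and $RC$ have no common eigenvalue in any block. We call $y$ \emph{well detected} if the following holds for every subgroup $\Gamma'\subset\Gamma$ of finite index: no nonzero vector of $T_y$ leaves stationary the characteristic polynomials of all blocks of all $C(\beta y)$, $\beta\in\Gamma'$. This is a countable conjunction of Zariski open conditions on each block of $(R,M)$.

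\section{Gluing with the hypergeometric system}\label{sect:glue}

When $u_1,\dots,u_n$ merge, the system seen from outside has only three singular points. We first study this system, and then reverse the limit.

\subsection{Thomae's system}

In this subsection $k=1$. Consider the system associated with ${}_LF_{L-1}$,
\begin{equation}\label{eq:hg}
\frac{d\Psi}{dz}=\Big(\frac\Theta z+\frac B{z-1}\Big)\Psi,\qquad\operatorname{rank}B\le1 .
\end{equation}
Assume that $\Theta$ is \emph{non-resonant}: no two of its eigenvalues differ by a nonzero integer. There is a unique solution $\Psi_{\rm out}=G_{\rm out}(z)z^\Theta$ with $G_{\rm out}$ holomorphic at $0$ and $G_{\rm out}(0)=1$. Let $R(\Theta,B)$ be its monodromy around $1$. This matrix is holomorphic in $(\Theta,B)$ and equivariant under conjugation.

For $y\in\cal Y$ write $R=1+vw$. Let $v_a,w_a$ be the components of $v,w$ in an eigenbasis of $RC$. Then
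\begin{equation}\label{eq:res}
\frac{\det(\lambda-C)}{\det(\lambda-RC)}=1+\frac1{\det R}\sum_a\frac{m_av_aw_a}{\lambda-m_a}.
\end{equation}
So $m_a$ is an eigenvalue of $C$ exactly when $v_aw_a=0$. Moreover, the pair $(R,C)$ is determined up to conjugation by the two characteristic polynomials and the pattern of zeros of $v$ and $w$. Let $V_0$ be the span of the eigenvectors with $v_a=w_a=0$, and $V_1$ the span of the others.

\begin{lemma}\label{lem:real}
Let $e^{2\pi i\Theta}=C$ with $\Theta$ non-resonant. When $v_aw_a=0$, let $\sigma(a)$ be the eigenvalue of $\Theta$ congruent to $\mu_a$ modulo $\Z$. Suppose that
\[
\mu_a-\sigma(a)\ge0\ \text{ if } w_a=0,\qquad \mu_a-\sigma(a)\le0\ \text{ if } v_a=0 .
\]
Then there is a $B$ of rank one such that $\Theta+B$ has eigenvalues $\mu$ and $R(\Theta,B)=R$. It vanishes on $V_0$ and has image in $V_1$.
\end{lemma}

\begin{proof}
Put $S=\operatorname{diag}(\mu)$. Choose $B'=v'w'$ so that $\Theta'=S-B'$ has the characteristic polynomial of $\Theta$. This prescribes the products $v'_aw'_a$, which vanish exactly when $\mu_a=\sigma(a)$. For these $a$, give $(v_a',w_a')$ the same zeros as $(v_a,w_a)$.

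Let $\hat v,\hat w$ be the vectors attached to the monodromy of $(\Theta',B')$. By \eqref{eq:res}, $\hat v_a\hat w_a=0$ exactly when $v_aw_a=0$. If $\hat w_a=0$, there is a solution $z^{\sigma(a)}\varphi(z)$ with $\varphi$ entire and with leading term $z^{\mu_a}$ times the $a$-th basis vector at infinity. Hence $\mu_a-\sigma(a)\ge0$. In case of equality $\varphi$ is constant, which forces $w'_a=0$. Conversely, $w_a'=0$ gives such a solution, so $\hat w_a=0$. The dual system gives the corresponding statements for $\hat v_a$.

It follows that $(\hat v,\hat w)$ and $(v,w)$ have the same pattern of zeros. The two monodromy pairs are therefore conjugate. The conjugating matrix takes $\Theta'$ to $\Theta$, and we let $B$ be the image of $B'$. The last assertion holds because $(\Theta',B')$ is block diagonal for the corresponding decomposition.
\end{proof}

\begin{lemma}\label{lem:cyc}
Suppose that every eigenvalue of $\Theta+B$ has larger real part than every eigenvalue of $\Theta$. Then near $(\Theta,B)$ one can write $R(\Theta,B)=1+vw$ with $v,w$ holomorphic and $v$ a cyclic vector for $C=e^{2\pi i\Theta}$.
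\end{lemma}

\begin{proof}
Put $\theta=\tr B$, so $\re\theta>0$. There is a solution $\psi=(z-1)^\theta(p+O(z-1))$ with $Bp=\theta p\ne0$, holomorphic in the parameters. Define $v$ by $\psi=\Psi_{\rm out}v$. The image of $R-1$ lies in $\C v$ when $\theta\notin\Z$, and hence always by continuity. This defines $w$.

If $v$ is not cyclic, there is a row $\ell\neq0$ with $\ell\Theta=\sigma\ell$ and $\ell v=0$. Then $\varphi=z^\sigma\ell\Psi_{\rm out}^{-1}$ is single valued and holomorphic at $0$, and it tends to zero at infinity. So it has a pole at $1$. By the differential equation, the pole has order $\theta$ and its leading coefficient is a left eigenvector of $B$ with eigenvalue $\theta$. That eigenvector pairs nontrivially with $p$, contradicting $\varphi\psi=0$.
\end{proof}

\subsection{Zariski closure of gluing data}

Now $k$ is arbitrary. Fix a matrix $\Theta^0=\sigma^0+\cal N$ in Jordan form, with $\sigma^0$ diagonal and $\cal N$ nilpotent. Assume that it is \emph{narrow}, meaning $|\re(\sigma^0_b-\sigma^0_c)|<1$ for all $b,c$. Put
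\[
\h=\Big\{s\text{ diagonal}\ \Big|\ \sum j_bs_b=0\text{ for all } j\in\Z^{kL}\text{ with }\sum j_b\sigma_b^0\in\Z\Big\}.
\]
The torus $H=\exp\h$ consists of polynomials in $\Theta^0$. For $h\in H$ write $h\cdot y=(\mu;hRh^{-1},M)$.

Fix an integer $r$ and one more point $\xi_0$ with $0<|\xi_0|<1$. A \emph{datum} $\tau=(\mu,\sigma,B,P)$ consists of the following.
\begin{itemize}
\item A diagonal matrix $\sigma\in\sigma^0+\h$. We put $\Theta=\sigma+\cal N$.
\item A matrix $B$ with blocks of rank at most one, such that each block of $\Theta+B$ has eigenvalues $\mu$.
\item A rational matrix $P(\zeta)=\Theta/\zeta+O(\zeta^{-2})$ whose only poles are $\xi_0,\dots,\xi_n$, of order at most $r$.
\end{itemize}
The data form an affine variety.

If $\Theta$ is non-resonant, the system $\Psi'=P\Psi$ has a solution $\Psi_{\rm in}=G_{\rm in}(\zeta)\zeta^\Theta$ with $G_{\rm in}=1+\sum_{p\ge1}G_p\zeta^{-p}$. By the Frobenius recursion, the coefficients of $G_{\rm in}$ and $G_{\rm out}$ are rational functions of $\tau$, regular at non-resonant data. Put $y(\tau)=(\mu;R(\Theta,B),M)$, where $M_j$ is the monodromy of $\Psi_{\rm in}$ around $\xi_j$.

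A non-resonant datum $\tau$ is a \emph{model} of $y\in\cal Y$ if $y(\tau)=y$, the system $\Psi'=P\Psi$ is Fuchsian at $\xi_j$ with residue blocks in $O_j$ for $j\ge1$, and $\Psi_{\rm in}^{\pm1}$ are meromorphic at $\xi_0$ with poles of order at most $r$.

Given $M$ and $\Theta$, a suitable $P$ always exists for large $r$. Take the logarithmic connection with monodromy $M$, residues in $O_j$ at $\xi_j$, and residue $-\Theta$ at infinity. Write its bundle as $\bigoplus{\cal O}(d_b)$ and trivialize it away from $\xi_0$. Any $r>2\max|d_b|$ will do.

\begin{prop}\label{prop:glue}
Let $\cal D$ be a set of models of points $y\in Y$ solvable at $u^*$. Suppose that each member satisfies $\sigma=\sigma^0$ or $H\cdot y\subset Y$. Then $H\cdot y(\tau)\subset Y$ for every non-resonant $\tau$ in the Zariski closure of $\cal D$ with $\mu\in\Omega$.
\end{prop}

\begin{proof}
We may assume that the closure $W$ of $\cal D$ is irreducible.

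\emph{Step 1: gluing.} Let $x\in\C$, and let $X$ be a linear operator on matrices. Put
\[
G^{x,X}(z)=1+X\Big(\sum_{p\ge1}G_px^{p-1}z^{-p}\Big).
\]
For small $(x,X)$, Birkhoff factorization near the identity solves
\[
F_-G_{\rm out}=F_+G^{x,X}\qquad\text{on } |z|=1/2 .
\]
Here $F_+$ is holomorphic and invertible inside the circle, $F_-$ is so outside, and $F_-(\infty)=1$. Both depend holomorphically on $(\tau,x,X)$.

Write $G_{\rm out}(G^{x,X})^{-1}G_{\rm out}^{-1}=1+K$. Then $F_-=1-[F_-K]_-$, where $[\ ]_-$ keeps the negative powers of $z$. The series $K$ vanishes at $X=0$, and each of its Taylor coefficients in $(x,X)$ has a finite principal part in $z$. By recursion, each Taylor coefficient of $F_-$ is a polynomial in $1/z$ whose coefficients are rational in $\tau$ and regular at non-resonant data.

Now take $X=x\Ad g$ with $g=x^{\Theta^0}h$ and $h\in H$. Since $\Theta^0$ is narrow, $X\to0$ as $x\to0$ in the sector $|\arg x|<1$. The formulas
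\[
\Psi=F_-\Psi_{\rm out}\ \ (|z|\ge1/2),\qquad
\Psi=F_+\,g\,\Psi_{\rm in}(z/x)\,x^\Theta g^{-1}\ \ (|z|\le1/2)
\]
agree on the circle. So ${\cal A}(\tau,x,h)=\Psi'\Psi^{-1}$ is rational, with poles of bounded order at $1$ and the $x\xi_j$. Its monodromy data are conjugate to
\[
q\cdot y(\tau),\qquad q=x^{\sigma-\sigma^0}h^{-1}\in H .
\]
We regard $\cal A$ as a point of an affine space, with coordinates $x$, $\mu$, and sufficiently many Laurent coefficients at infinity. These coordinates are convergent power series in $(x,X)$ whose coefficients are rational in $\tau$.

\emph{Step 2: a constructible set.} Put $u(x)=(1,x\xi_1,\dots,x\xi_n)$. Let $\cal Z$ be the set of those $\cal A$ that a rational gauge transformation of degree at most $r'$ takes to a system of $Z$ over $(\mu,u(x))$. This set is constructible.

Suppose that $\tau\in\cal D$, and that $q\cdot y(\tau)$ lies in $Y$ and is solvable at $u(x)$. Let $\Phi$ be the solution of the corresponding Fuchsian system having the same monodromy as $\Psi$. Then $\Phi\Psi^{-1}$ has poles only at $x\xi_0$ and $1$. Their orders are bounded in terms of $r$; at $z=1$ this is because the two exponents differ, up to sign, by the order at $\xi_0$ of the determinant of the block of $\Psi_{\rm in}$. Hence ${\cal A}\in\cal Z$, if $r'$ is large enough.

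Let $V$ be the Zariski closure of the set of those ${\cal A}(\tau,x,h)$, $\tau\in\cal D$, that lie in $\cal Z$. We claim that ${\cal A}(\tau,x,1)\in V$ for all $\tau\in\cal D$ and all small $x$. If $\sigma=\sigma^0$, then $q=1$, and $y(\tau)$ is solvable at $u(x)$ for a dense set of $x$. Otherwise $H\cdot y(\tau)\subset Y$, and $q\cdot y(\tau)$ is solvable at $u(x)$ for a dense set of $(x,h)$. The claim follows by continuity.

\emph{Step 3: separation of powers.} Let $f$ be a polynomial vanishing on $V$. Each entry of $X$ is $x^{1+\sigma^0_b-\sigma^0_c}h_b/h_c$ times a polynomial in $\log x$. Two monomials in $(x,X)$ that give the same power of $x$ also give the same character of $H$, by the definition of $\h$. Therefore
\[
f({\cal A}(\tau,x,h))=\sum_\kappa x^\kappa\chi_\kappa(h)\,Q_\kappa(\tau;\log x).
\]
Here $\re\kappa\to+\infty$, each $\chi_\kappa$ is a character, and each $Q_\kappa$ is polynomial in $\log x$ and rational in $\tau$.

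For $\tau\in\cal D$ and $h=1$ the sum vanishes. By uniqueness of asymptotic expansions, every $Q_\kappa$ vanishes on $\cal D$, and hence on $W$. Thus ${\cal A}(\tau,x,h)\in V$ for all non-resonant $\tau\in W$, all $h\in H$, and all small $x$.

\emph{Step 4: conclusion.} The constructible set ${\cal Z}\cap V$ contains a dense Zariski open subset of $V$. The triples $(\tau,x,h)$ of Step 3 form an irreducible analytic space, and some of them map into that subset. So a dense set of them do. For these, $q\cdot y(\tau)\in Y$ whenever $\mu\in\Omega$. Since $Y$ is closed, this holds for all triples with $\mu\in\Omega$. For fixed $\tau$, the elements $q$ fill an open subset of $H$, and analytic continuation finishes the proof.
\end{proof}

Taking $\cal D$ to be a single point gives the following.

\begin{cor}\label{cor:twist}
If $y\in Y$ is solvable at $u^*$ and has a model with $\Theta=\Theta^0$, then $H\cdot y\subset Y$.
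\end{cor}

\section{Removing the pole of rank one}\label{sect:deg}

In this section $k=1$. We show that $Y$ accumulates on the locus $R=1$, where the braid action becomes linear, and we deduce that its very general point is well detected.

\subsection{Degeneration to $R=1$}

Let $Y_1$ be a component of $Y$. Choose a very general $y^0\in Y_1$ with $|\re\mu_a|<1/2$. Let $\Theta^0$ be the logarithm of $C$, divided by $2\pi i$, whose eigenvalues have real parts in $[-1/2,1/2)$.

For $y\in Y_1$ near $y^0$, the zeros of $(v,w)$ and the Jordan type of $C$ on $V_1$ do not change. After conjugating each $y$, we may assume that $V_0,V_1$ are fixed coordinate subspaces and that $C=e^{2\pi i(\sigma(y)+{\cal N})}$, with $\sigma(y)$ holomorphic. Then $\sigma(a)=\mu_a$ whenever $v_aw_a=0$.

Let $\h_0$ be the smallest subspace defined over $\Q$ that contains all $\sigma(y)-\sigma^0$. Since $y^0$ is very general, $\h_0\subset\h$.

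\begin{prop}\label{prop:deg}
There are $M^*\in\cal C$ and $v^*\in V_1$ with the following properties.
\begin{itemize}
\item[\rm(i)] The product of the $M_j^*$ is $C^*=e^{2\pi i(\sigma+{\cal N})}$, with $\sigma$ very general in $\sigma^0+\h_0$. The vector $v^*$ generates $V_1$ under $C^*$.
\item[\rm(ii)] Let $w^*$ be a nonzero row vanishing on $V_0$. There are $y_p=(\mu_p;R_p,M_p)\in Y_1$ and $\varepsilon_p\to0$ such that
\[
C(y_p)=C^*,\qquad M_p\to M^*,\qquad (R_p-1)/\varepsilon_p\to v^*w^* .
\]
\item[\rm(iii)] The vector $v^*$ is cyclic for $M^*$. So is the row $w^*$, if it generates the dual of $V_1$ under $C^*$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y$ be very general and near $y^0$. It defines the same torus $H$ as $y^0$. Lemma~\ref{lem:real} and Corollary~\ref{cor:twist} give $H\cdot y\subset Y$.

For $s\in\h_0$, let $s(a)$ be the entry of $s$ at the position of $\sigma(a)$. These linear forms are independent, since $\sigma(a)=\mu_a$ and $\mu$ is a submersion. Let $\h_1\subset\h_0$ be defined by $s(a)=0$ for all $a$ with $v_a=w_a=0$. Consider the integral points $s\in\h_1$ such that
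\[
s(a)\le0\ \text{ if } w_a=0,\qquad s(a)\ge0\ \text{ if } v_a=0 .
\]
They are Zariski dense in $\h_1$. For each of them, Lemma~\ref{lem:real} gives a model of $y$ with $\sigma=\sigma(y)+s$.

We check that one bound $r$ serves for all these models. Write the bundle as $\bigoplus{\cal O}(d_b)$ with $d_1\ge d_2\ge\cdots$. If $d_b-d_{b+1}>n-1$, the sum of the first $b$ summands is preserved by the connection. It corresponds to an $M$-invariant subspace $V$, and $\det C|_V\in\Xi$. Since $y$ is very general, $\tr s|_V=0$ for all $s\in\h_0$. The degree of this subbundle is therefore independent of $s$, and bounded as $y$ varies. The same holds for the whole bundle. Hence all $d_b$ are bounded.

Let $\cal D$ be the set of these models. The projection $\tau\mapsto(\sigma,\mu)$ maps $\cal D$ onto a Zariski dense subset of the affine space
\[
\mathbb A=\{(\sigma,\mu)\mid\sigma\in\sigma^0+\h_0,\ \ \sigma(a)=\mu_a\text{ whenever } v_a=w_a=0\}.
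\]
Choose a component $W$ of the closure of $\cal D$ that dominates $\mathbb A$. By Proposition~\ref{prop:glue}, $y(\tau)\in Y$ for all non-resonant $\tau\in W$ with $\mu\in\Omega$. These $\tau$ form an irreducible space, and one of them maps to a very general point of $Y_1$. So all of them map into $Y_1$.

Fix a very general $\sigma$. The exponents $\mu_a$ belonging to $V_1$ are free coordinates on the fibre of $\mathbb A$ over $\sigma$. The map $W\to\mathbb A$ has local holomorphic sections over a dense Zariski open subset of this fibre. That subset contains a point $\mu^*$ whose free coordinates are the eigenvalues of $\sigma|_{V_1}$ plus large positive integers.

Take a section near $\mu^*$. On $W$ the matrix $B$ vanishes on $V_0$ and has image in $V_1$, so we may apply Lemma~\ref{lem:cyc} on $V_1$. It gives $R=1+v(\mu)w(\mu)$ with $v(\mu)$ cyclic for $C^*|_{V_1}$. Put $v^*=v(\mu^*)$ and $M^*=M(\mu^*)$.

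For a cyclic vector $v$, the map
\[
w\longmapsto\det\big(\lambda-(1+vw)C^*|_{V_1}\big)
\]
is an affine bijection onto the monic polynomials of degree $\dim V_1$. At $\mu^*$, the matrices $RC^*$ and $C^*$ have the same characteristic polynomial. Hence $w(\mu^*)=0$.

The map from $\mu$ to the characteristic polynomial of $RC^*|_{V_1}$ is open, and $\Omega$ is dense in the fibre. So we can choose $\mu_p\in\Omega$ tending to $\mu^*$ for which this polynomial differs from that of $(1+\varepsilon_pv^*w^*)C^*|_{V_1}$ by $o(\varepsilon_p)$. Then $w(\mu_p)=\varepsilon_p(w^*+o(1))$. This proves (i) and (ii).

The $M^*$-module generated by $v^*$ contains $V_1$. If it were proper, the determinant of $C^*$ on the quotient would lie in $\Xi$. But it is a product of eigenvalues of $C^*|_{V_0}$, which are very general. The argument for $w^*$ is dual.
\end{proof}

\subsection{Consequences for the very general point}

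\begin{prop}\label{prop:good}
Some component of $Y$ has the following property: its very general point is nondegenerate and well detected, and there $C$ has distinct eigenvalues.
\end{prop}

\begin{proof}
Let $\rho$ be the representation of $F$ given by $M^*$. Let $\cal G$ be the Zariski closure of its image, and ${\cal G}^0$ the identity component. By (H1), $M_j^*$ is a polynomial in each of its nonzero powers. So ${\cal G}^0$ and $\cal G$ span the same matrix algebra. Put $E=v^*w^*$. For $\beta\in\Gamma_0$ and $g=\rho(\gamma_\beta)$,
\begin{equation}\label{eq:lin}
R(\beta y_p)=1+\varepsilon_p\big(gEg^{-1}+o(1)\big).
\end{equation}

\emph{Step 1: nondegeneracy.} Take $w^*$ as in Proposition~\ref{prop:deg}(iii). Passing to a subsequence, assume that the left and right eigenlines of $R_pC^*$ converge. The vectors $v^*$ and $w^*$ are cyclic for the connected group ${\cal G}^0$. Hence there is $g\in\rho(F)\cap{\cal G}^0$ such that $gv^*$ pairs nontrivially with every limiting left eigenline, and $w^*g^{-1}$ with every limiting right eigenline.

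Braids preserve $RC$. By \eqref{eq:res} and \eqref{eq:lin}, the corresponding $\beta y_p$ is nondegenerate for large $p$. So some component of $Y$ is generically nondegenerate. We now take it as $Y_1$ and apply Proposition~\ref{prop:deg} again. This time $V_0=0$.

\emph{Step 2: endomorphisms of $M^*$.} On all of $Y_1$, the characteristic polynomial of $C$ lies in the closed algebraic set $\Sigma$ of characteristic polynomials of the matrices in $\exp 2\pi i(\sigma^0+\h_0)$. Since $\sigma$ is very general, $\Sigma$ is smooth at the point given by $C^*$, and its tangent space there is the image of $\h_0$.

If $\beta\in\Gamma_0$ stabilizes $Y_1$, then
\[
C(\beta y_p)=R(\beta y_p)^{-1}R_pC^*=\big(1+\varepsilon_p(E-gEg^{-1}+o(1))\big)C^* .
\]
Let $\eta$ be a polynomial in $C^*$ with $\tr(\eta s)=0$ for all $s\in\h_0$. Tangency to $\Sigma$ gives $w^*(\eta-g^{-1}\eta g)v^*=0$. The row $w^*$ is arbitrary, so $(\eta-g^{-1}\eta g)v^*=0$ for all $g\in{\cal G}^0$.

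The span of the matrices $\eta-g^{-1}\eta g$ is stable under conjugation by ${\cal G}^0$, and it annihilates the cyclic vector $v^*$. It is therefore zero. Thus \emph{every such $\eta$ commutes with $M^*$}.

\emph{Step 3: the group $\cal G$.} If $V$ is $M^*$-invariant, then $\det C^*|_V\in\Xi$, and so $\tr s|_V=0$ for all $s\in\h_0$.

Suppose that $C^*$ has a Jordan block of size greater than one. It is the only block for its eigenvalue, since $C^*$ has a cyclic vector. Its nilpotent part commutes with $M^*$ by Step 2. So its eigenline is $M^*$-invariant, and the corresponding entry of $s$ vanishes on $\h_0$. By Step 2 again, the projector onto the block commutes with $M^*$. On the block, each $M_j^*$ is semisimple and commutes with a regular nilpotent matrix, so it is scalar. Then $C^*$ is scalar there, a contradiction.

Hence $C^*$ is diagonal with distinct eigenvalues. Every invariant subspace is a coordinate subspace, and its projector commutes with $M^*$ by Step 2. So $\C^L=\bigoplus U_\alpha$ with each $U_\alpha$ irreducible, and $\cal G$ is reductive. Moreover, $\h_0$ consists of all diagonal matrices having trace zero on each $U_\alpha$.

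As $\sigma$ is very general, $\cal G$ contains $\exp\h_0$. Its Lie algebra is thus spanned by diagonal matrices and matrix units. Irreducibility on each $U_\alpha$ now gives
\begin{equation}\label{eq:big}
{\cal G}^0\supset\prod_\alpha SL(U_\alpha).
\end{equation}

\emph{Step 4: detection.} All coordinates of $v^*$ are nonzero. Choose $w^*$ with nonzero coordinates, such that $E$ has nonzero trace on each $U_\alpha$. Let $\Gamma'$ have finite index in $\Gamma$.

Consider triples $(\varepsilon,E',M)$ near $(0,E,M^*)$, with $E'$ of rank one, and put $R=1+\varepsilon E'$. Let $\Pi_a$ be the eigenprojectors of $RC$. The eigenvalues of $RC$ and the functions
\[
f_{\beta,a}=\varepsilon^{-1}\tr\big(\Pi_a(R(\beta y)-1)\big),\qquad\beta\in\Gamma'\cap\Gamma_0,
\]
are holomorphic, including at $\varepsilon=0$.

Take their differentials with $\varepsilon$ fixed. By Lemma~\ref{lem:lin} below, their common kernel at $(0,E,M^*)$ is the tangent space of the conjugation orbit, of dimension $L^2-1$. Finitely many $\beta$ suffice for this. By semicontinuity, the same holds at $y_p$ for large $p$.

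For fixed $\mu$ and $\varepsilon\ne0$, formula \eqref{eq:res} expresses $f_{\beta,a}$ through the characteristic polynomial of $C(\beta y)$. So the open condition attached to $\Gamma'$ holds at some point of $Y_1$. This proves the proposition.
\end{proof}

\subsection{Verification of the linear statement}

We keep the notation of Steps 3 and 4. A deformation that leaves the eigenvalues of $C^*$ stationary can be conjugated so that $\dot C=0$.

\begin{lemma}\label{lem:lin}
Let $F'\subset F$ have finite index. Let $(\dot E,\dot M)$ be a tangent vector at $(E,M^*)$ with $\dot C=0$. Suppose that it leaves the diagonal entries of $\rho(\gamma)E\rho(\gamma)^{-1}$ stationary for all $\gamma\in F'$. Then it is tangent to the conjugation orbit.
\end{lemma}

\begin{proof}
Put $c(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$. Let $\Delta\subset\mathfrak{gl}_L\rtimes\cal G$ be the Zariski closure of the group of pairs $(c(\gamma),\rho(\gamma))$, $\gamma\in F'$. For $(c,g)\in\Delta$, the matrix $[c,gEg^{-1}]+g\dot Eg^{-1}$ has zero diagonal.

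The kernel $\mathfrak n$ of $\Delta\to\cal G$ is a ${\cal G}^0$-stable subspace of $\mathfrak{gl}_L$. Every $\nu\in\mathfrak n$ satisfies
\begin{equation}\label{eq:nu}
(\nu v)_b\,w_b=v_b\,(w\nu)_b\qquad\text{for all $b$ and all } (v,w)=(gv^*,w^*g^{-1}),\ g\in{\cal G}^0 .
\end{equation}
We show that $\mathfrak n=0$.

Suppose $\dim U_\alpha\ge2$. By \eqref{eq:big}, the $U_\alpha$-components of $(v,w)$ fill a quadric $w_\alpha v_\alpha=\text{const}\neq0$, which lies in no affine hyperplane. For $b$ outside $U_\alpha$, equation \eqref{eq:nu} is affine in these components. Hence $\nu$ has no entries linking $U_\alpha$ to the other summands. If some $\nu|_{U_\alpha}$ were not scalar, the restrictions of $\mathfrak n$ would include all of $\mathfrak{sl}(U_\alpha)$. But an off-diagonal matrix unit violates \eqref{eq:nu}.

On the sum of the one-dimensional $U_\alpha$, the group ${\cal G}^0$ acts by distinct characters. A weight vector $\nu$ of nontrivial weight on this sum is nilpotent, and has at most one nonzero entry in each row and column. So for some $b$ its $b$-th row is nonzero and its $b$-th column is zero. This violates \eqref{eq:nu}.

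Thus $\nu$ is scalar on every $U_\alpha$. The trace of the $U_\alpha$-block of $c(\gamma)$ is a homomorphism in $\gamma$. It vanishes on the generators, because the classes of the $M_j$ are fixed. So $\mathfrak n=0$.

It follows that $c|_{F'}$ comes from an algebraic cocycle of a reductive group, and is a coboundary. Restriction to a subgroup of finite index is injective on $H^1$, so $c$ is a coboundary too. We may therefore assume $\dot M=0$.

Now $g\dot Eg^{-1}$ has zero diagonal for all $g\in{\cal G}^0$. By \eqref{eq:big}, the diagonal blocks of $\dot E=\dot vw^*+v^*\dot w$ vanish. Hence $\dot E=[\eta,E]$ with $\eta$ scalar on each $U_\alpha$, and this $\eta$ commutes with $M^*$.
\end{proof}

\section{Proof of the theorems}\label{sect:proof}

We prove Theorem~\ref{thm:geom} first for $k=1$ and then in general. In both cases we use a component $Y_1$ with the following property.
\begin{itemize}
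\item[$(*)$] Its very general point is nondegenerate and well detected, and there each block of $C$ has distinct eigenvalues.
\end{itemize}
For $k=1$, such a component exists by Proposition~\ref{prop:good}.

Once the case $k=1$ is known, apply it to the projections of $Z$. It shows that each block of a very general point of any component of $Y$ is very general in ${\cal R}\times\cal C$. By Proposition~\ref{prop:good}, every component then satisfies $(*)$.

Let $\Gamma'$ be the stabilizer of $Y_1$. Let $T_yY_1\subset T_y$ be the image of the tangent space of the fibre of $Y_1\to\Omega$.

\subsection{Periodicity and contiguity}

\begin{lemma}\label{lem:per}
There is an $\ell\ge1$ such that $Y_1$ is stable under $\mu\mapsto\mu+\nu$ for all $\nu\in\ell\Z^L$.
\end{lemma}

\begin{proof}
Let $\bar Y$ be the Zariski closure of the image of $Y_1$ in the algebraic variety of triples $(m;R,M)$. It is stable under $\Gamma'$. Take a very general $y\in Y_1$, and a vector $X\in T_y\bar Y$ that is $\omega$-orthogonal to $T_yY_1$.

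Diagonalize $C$ with a narrow logarithm. Let $s$ be the diagonal matrix of logarithmic derivatives of its eigenvalues along $X$. A multiplicative relation among these eigenvalues that holds at $y$ holds identically on $Y_1$ near $y$, and hence on $\bar Y$. Thus $s\in\h$.

By Lemma~\ref{lem:real} and Corollary~\ref{cor:twist}, $X_\eta\in T_yY_1$ for every $\eta\in\h$. So \eqref{eq:gold} gives $\tr(\eta s)=0$ for all $\eta\in\h$. Since $\h$ is defined over $\Q$, we may take $\eta=\bar s$, and conclude that $s=0$.

The same argument applies at $\beta y$ for every $\beta\in\Gamma'$. As $y$ is well detected, $X=0$. Therefore $\dim\bar Y=\dim Y_1$, and $Y_1$ is a component of the preimage of $\bar Y$ under the $\Z^L$-covering $\mu\mapsto m$. Since $\bar Y$ dominates $(\C^\times)^L$, the stabilizer of this component has finite index in $\Z^L$ \cite[Lemma 4.19]{deb}.
\end{proof}

\begin{lemma}\label{lem:free}
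Let $y\in Y_1$ be very general, with a model in which $\Theta$ is narrow. For $\nu\in\C^L$ put
\[
r_\nu(\Theta)=\prod_a(\mu_a+\nu_a-\Theta)(\mu_a-\Theta)^{-1}.
\]
If $\mu+\nu\in\Omega$ and $g$ is an invertible polynomial in $\Theta$, then
\[
\big(\mu+\nu;\ R(\Theta,\,g\,r_\nu(\Theta)Bg^{-1}),\ M\big)\in Y_1 .
\]
In particular $(\mu;gRg^{-1},M)\in Y_1$.
\end{lemma}

\begin{proof}
For $\nu\in(\ell\Z_{\ge0})^L$, the point $(\mu+\nu;R,M)$ lies in $Y_1$ by Lemma~\ref{lem:per}. It is solvable at $u^*$, since $y$ is very general. By Lemma~\ref{lem:contig}, it has a model with the same $\Theta$ and $P$, in which $B$ is replaced by
\[
g_\nu\,r_\nu(\Theta)\,B\,g_\nu^{-1},\qquad g_\nu=\prod_a(\mu_a-\Theta)_{\nu_a}.
\]
Here $(c)_j=c(c+1)\cdots(c+j-1)$.

The matrix $\Theta$ is semisimple, and its distinct eigenvalues are incongruent modulo $\Z$ to each other and to the $\mu_a$. By Lemma~\ref{lem:poch}, applied to each $\nu_a$ in turn, the pairs $(\nu,g_\nu)$ are Zariski dense in $\C^L\times\C[\Theta]^\times$. Proposition~\ref{prop:glue} now puts all the stated points in $Y$. They form an irreducible family through $y$, so they lie in $Y_1$.
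\end{proof}

\subsection{Proof of Theorem~\ref{thm:geom}}

Call a number a \emph{constant eigenvalue} if it is an eigenvalue of $M_1\cdots M_n$ for every $M\in\cal C$. Call $Y_1$ \emph{unlinked} if, at its very general point, two different blocks of $C$ have only constant eigenvalues in common.

\emph{An unlinked component is open in $\cal Y$.} Let $y$ be very general, and let $X\in T_y$ be $\omega$-orthogonal to $T_yY_1$. The eigenprojector $\Pi$ of a non-constant eigenvalue in one block is a polynomial in $\Theta$. So $X_\Pi\in T_yY_1$ by Lemma~\ref{lem:free}. By \eqref{eq:gold}, this eigenvalue is stationary along $X$. The constant eigenvalues are stationary as well. The same holds at $\beta y$ for all $\beta\in\Gamma'$, so $X=0$. Hence $T_yY_1=T_y$.

This proves the theorem for $k=1$. Now let $k\ge2$, and fix two blocks $i\ne j$. Let $\cal S$ be the set of components of $Y$ on which these blocks of $C$ have different characteristic polynomials. Let ${\cal S}'\subset\cal S$ consist of those on which they have only constant eigenvalues in common. It remains to show that every component lies in ${\cal S}'$.

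\emph{We have $\beta_l{\cal S}\subset{\cal S}'$ for $1\le l<n$.} Let $y$ be very general in a component belonging to $\cal S$. Block $i$ of $C$ has an eigenvalue that does not occur in block $j$, and it is necessarily non-constant. Let $\Pi$ be the corresponding eigenprojector of $C$. By Lemma~\ref{lem:free}, conjugating $R$ by $e^{t\Pi}$ keeps us in the component, and it does not move block $j$.

An eigenvalue common to blocks $i$ and $j$ of $C(\beta_ly)$ must then be independent of $t$. By Lemma~\ref{lem:flow} it is a constant eigenvalue. This proves the inclusion.

There are finitely many components, so $\beta_l{\cal S}={\cal S}={\cal S}'$.

\emph{Every component lies in $\cal S$.} Suppose that $Y_1\notin\cal S$. Then $\beta_lY_1\notin\cal S$ for all $l<n$. At a very general point, \eqref{eq:res} lets us conjugate block $j$ so that the pairs $(R,C)$ in blocks $i$ and $j$ coincide. Choose the same $(\Theta,B)$ for both.

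Lemma~\ref{lem:free} gives points of $Y_1$ with the same $M$ and with equal matrices $R$ in the two blocks. These matrices are Zariski dense in $\cal R$. Indeed, the spectrum of $RC$ is arbitrary, and by \eqref{eq:res} the $R$ with a given nondegenerate spectrum form one orbit under the centralizer of $C$.

It follows that $\tr(RM'R^{-1}M'')$ takes the same value in the two blocks, for every $R\in\cal R$ and every $l<n$. By Lemma~\ref{lem:det}, the two blocks of $M$ coincide. So the two Fuchsian systems are conjugate on an open subset of $Z$, and $Z$ is diagonal. This contradicts our assumption. \qed

\subsection{Proofs of Corollary~\ref{cor:irr} and Theorem~\ref{thm:HLN}}

\begin{proof}[Proof of Corollary~\ref{cor:irr}]
First, $d>0$. Indeed $\tr C$ is not constant on $\cal C$, by \eqref{eq:trace}, and for general $M$ the spectrum of $RC$ can be prescribed freely.

Suppose that a solution has transcendence degree $\delta>0$ over $K$. Its locus over the algebraic closure of $K$ is defined over a field of some finite transcendence degree $e$ over $\C(u)$. A generic point of the $k$-th power of this locus consists of $k$ distinct solutions. Theorem~\ref{thm:main} gives $2dk\le e+\delta k$ for every $k$. So $\delta=2d$.

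Given a tower as in the statement, let $K\subset K'$ be the first step after which the solution is algebraic. The solution has transcendence degree $2d$ over $K$, so this step is strongly normal. Some coefficient of the minimal polynomial over $K'$ of some coordinate is transcendental over $K$. It has an infinite orbit under the differential Galois group. Hence infinitely many solutions are algebraic over $K'$. This contradicts Theorem~\ref{thm:main}, because $K'$ has finite transcendence degree over $\C(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HLN}]
We use the Lax formalism of \cite{tsu1}; see \cite[Theorem 3.1]{tsu2}. Put
\[
u_0=1,\qquad u_i=1/x_i,\qquad u_{N+1}=0,\qquad A_i=-\big(p_a^{(i)}q_b^{(i)}\big)_{a,b}\quad(0\le i\le N).
\]
Let $A_{N+1}$ be the upper triangular matrix with diagonal $(e_a)$ for which $\sum A_i$ is lower triangular. For a solution of ${\cal H}_{L,N}$, the conjugacy class of this tuple solves \eqref{eq:sch} with $n=N+1$. We extend it to all $u$ by affine invariance.

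The eigenvalues of $\sum A_i$ are $e_a-\kappa_a$, and those of $A_i$ are $-\theta_i,0,\dots,0$. So (H1) and (H2) hold, and $2d=2N(L-1)$.

Distinct solutions give non-conjugate tuples. A conjugating matrix would be both upper and lower triangular, hence diagonal. It would be scalar, because the rows of $A_0\ne0$ are proportional to $(1,\dots,1)$. Finally, $A_i\neq0$ determines $q^{(i)}$ and $p^{(i)}$.

The traces are polynomials in the $q$ and $p$, so Theorem~\ref{thm:main} gives the result.
\end{proof}

\appendix
\section{Contiguity relations}

\begin{lemma}\label{lem:contig}
In \eqref{eq:hg}, let $\mu_a$ be an eigenvalue of $\Theta+B$ but not of $\Theta$. Put
\[
B'=(\mu_a+1-\Theta)\,B\,(\mu_a-\Theta)^{-1}.
\]
Then $R(\Theta,B')=R(\Theta,B)$, and the spectrum of $\Theta+B'$ is that of $\Theta+B$ with $\mu_a$ replaced by $\mu_a+1$.
\end{lemma}

\begin{proof}
The matrix $\Pi=B(\mu_a-\Theta)^{-1}$ has rank one and trace one. It satisfies $\Pi B=B$ and $\Pi(\Theta+B)=\mu_a\Pi$. Hence
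\[
B'=B+[\Pi,\Theta]+\Pi,\qquad(\Theta+B')\Pi=\Pi(\Theta+B+1).
\]
These two identities say that $(1-z\Pi)\Psi_{\rm out}$ solves \eqref{eq:hg} with $B'$ in place of $B$. It is normalized at $0$ and has the same monodromy.

For the spectrum, put $\phi_B(\lambda)=1-\tr B(\lambda-\Theta)^{-1}$, which equals $\det(\lambda-\Theta-B)/\det(\lambda-\Theta)$. The resolvent identity gives
\[
\phi_{B'}(\lambda)=\phi_B(\lambda)\,\frac{\lambda-\mu_a-1}{\lambda-\mu_a}.\qedhere
\]
\end{proof}

The next lemma is a standard independence argument of Kolchin--Ostrowski type.

\begin{lemma}\label{lem:poch}
Let $c_1,\dots,c_s\notin\Z$ be incongruent modulo $\Z$. The points $(\nu,(c_1)_\nu,\dots,(c_s)_\nu)$, $\nu\in\ell\Z_{\ge0}$, are Zariski dense in $\C\times(\C^\times)^s$.
\end{lemma}

\begin{proof}
Otherwise there is a relation $\sum_{j\in\Z^s}f_j(\nu)\prod_b(c_b)_\nu^{j_b}=0$ for large $\nu\in\ell\Z$, with rational functions $f_j$. Take one with the fewest terms, normalized so that $f_0=1$. It has another term $j\ne0$.

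Replace $\nu$ by $\nu+\ell$ and subtract. Minimality gives
\[
f_j(\nu+\ell)\prod_b(c_b+\nu)_\ell^{j_b}=f_j(\nu).
\]
Counting zeros and poles in $-c_b+\Z$ gives $\ell j_b=0$ for all $b$, a contradiction.
\end{proof}

\section{Conjugation of a partial product}

Here $k=1$. Fix $l<n$, and put $R=1+vw$ and $t=1+wv$. At a very general $M$, the matrices $M'$ and $M''$ are non-scalar and do not commute. Their product $C$ has distinct eigenvalues, by Proposition~\ref{prop:good}. Since $R^{-1}=1-vw/t$,
\begin{equation}\label{eq:trace}
\begin{split}
t\,\tr(RM'R^{-1}M'')={}&t\tr C+w[M',M'']v\\
&+(wv)(wCv)-(wM'v)(wM''v).
\end{split}
\end{equation}
For $L\ge2$, the bilinear form $wAv$ of an invertible matrix $A$ is an irreducible polynomial.

\begin{lemma}\label{lem:fac}
For any non-scalar invertible $M'$ and $M''$, the polynomial
\[
Q(\lambda,v,w)=t\det(\lambda-RM'R^{-1}M'')=\det(\lambda R-M''RM')
\]
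has at most one irreducible factor involving $(v,w)$, counted with multiplicity.
\end{lemma}

\begin{proof}
The polynomial $Q$ has degree at most two in $v$. It is invariant under $(v,w)\mapsto(cv,w/c)$ and nonzero at $v=w=0$. So its factors are invariant under this scaling as well.

If there were two factors involving $(v,w)$, the coefficients of each would be sums of constants and bilinear forms. Their leading coefficients in $\lambda$ would be $1$ and $t$, up to constants. The quartic part of the coefficient of $\lambda^{L-1}$ in $Q$ would then be divisible by $wv$. By \eqref{eq:trace}, $wv$ would divide $(wM'v)(wM''v)$, so that $M'$ or $M''$ would be scalar.
\end{proof}

\begin{lemma}\label{lem:const}
At a very general $M$, let $\lambda$ be an eigenvalue of $C$ with eigenprojector $\Pi$. If $\lambda$ is stationary under conjugation of $M'$, or if $\Pi$ commutes with $M'$, then $\lambda$ is a constant eigenvalue.
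\end{lemma}

\begin{proof}
Stationarity means that $\tr(\Pi[\eta,M']M'')=0$ for all $\eta$. This is equivalent to $[\Pi,M']=0$.

In that case $\lambda=\lambda'\lambda''$, where $\lambda'$ and $\lambda''$ are eigenvalues of $M'$ and $M''$ whose eigenspaces meet. They continue to meet when $M'$ is conjugated, so their dimensions add up to more than $L$. Both eigenspaces are proper. Hence $\lambda'$ and $\lambda''$ are multiple eigenvalues.

It remains to see that a multiple eigenvalue of a very general product $M_i\cdots M_j$ is locally constant on $\cal C$. If not, it varies when some initial segment of the product is conjugated by an $R\in\cal R$ near $1$, since such conjugations span the tangent space. By Lemma~\ref{lem:fac} it is then a simple eigenvalue for general $R$. This is impossible, because multiplicities are locally constant at a very general point.
\end{proof}

\begin{lemma}\label{lem:flow}
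Let $(R,M)$ be very general, and let $\Pi$ be the eigenprojector of a non-constant eigenvalue of $C$. Then every non-constant eigenvalue of $RM'R^{-1}M''$ varies along $\dot R=[\Pi,R]$.
\end{lemma}

\begin{proof}
Fix $M$. By Lemma~\ref{lem:const}, the roots of $Q$ that do not depend on $R$ are constant eigenvalues. By Lemma~\ref{lem:fac}, the other roots are conjugate over $\C(v,w)$. If one of them is stationary along the flow, then all are, and so is $\tr(RM'R^{-1}M'')$.

The functions $wv$ and $wCv$ are invariant under the flow. So the quartic part of \eqref{eq:trace} shows that $(wM'v)(wM''v)$ is invariant. By unique factorization, $[\Pi,M']=cM'$ for some number $c$. Multiplying by $M'^{-1}$ and taking traces gives $c=0$. This contradicts Lemma~\ref{lem:const}.
\end{proof}

\begin{lemma}\label{lem:det}
Let $M\in\cal C$ be very general, and let $\hat M\in\cal C$ have the same product $C$. If
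\[
\tr(RM'R^{-1}M'')=\tr(R\hat M'R^{-1}\hat M'')
\]
for all $R\in\cal R$ and all $l<n$, then $\hat M=M$.
\end{lemma}

\begin{proof}
The quadratic and quartic parts of \eqref{eq:trace} give
\[
\hat M''\hat M'=M''M',\qquad(w\hat M'v)(w\hat M''v)=(wM'v)(wM''v).
\]
By unique factorization, $(\hat M',\hat M'')$ equals $(cM',M''/c)$ or $(cM'',M'/c)$. The second case would make $M'$ and $M''$ commute. So the first holds for every $l$, and $\hat M_j=c_jM_j$ for all $j$.

Since $\hat M_j$ is conjugate to $M_j$, the number $c_j$ is a root of unity and a ratio of eigenvalues of $M_j$. By (H1), $c_j=1$.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{bm} S. Bronstein and A. Maret, Tykhyy's conjecture on finite mapping class group orbits, preprint (2024).
\bibitem{cl} S. Cantat and F. Loray, Holomorphic dynamics, Painlev\'e VI equation and character varieties, arXiv:0711.1579.
\bibitem{cou} G. Cousin, Algebraic isomonodromic deformations of logarithmic connections on the Riemann sphere and finite braid group orbits on character varieties, arXiv:1501.02753.
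\bibitem{deb} O. Debarre, \emph{Higher-Dimensional Algebraic Geometry}, Springer, 2001.
\bibitem{dm} B. Dubrovin and M. Mazzocco, On the reductions and classical solutions of the Schlesinger equations, arXiv:math/0610327.
\bibitem{gol} W. Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, Invent. Math. 85 (1986), 263--302.
\bibitem{ghjw} K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, Group systems, groupoids, and moduli spaces of parabolic bundles, Duke Math. J. 89 (1997), 377--412.
\bibitem{jim} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, Publ. RIMS 18 (1982), 1137--1161.
\bibitem{lll} Y. H. J. Lam, A. Landesman and D. Litt, Finite braid group orbits on $SL_2$-character varieties, preprint (2023).
\bibitem{lev} A. H. M. Levelt, \emph{Hypergeometric Functions}, thesis, Amsterdam, 1961.
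\bibitem{lt} O. Lisovyy and Yu. Tykhyy, Algebraic solutions of the sixth Painlev\'e equation, J. Geom. Phys. 85 (2014), 124--163.
\bibitem{mal} B. Malgrange, Sur les d\'eformations isomonodromiques I. Singularit\'es r\'eguli\`eres, Progr. Math. 37, Birkh\"auser, 1983, 401--426.
\bibitem{nag} J. Nagloo, Algebraic independence of generic Painlev\'e transcendents: $P_{III}$ and $P_{VI}$, arXiv:1708.02962.
\bibitem{np} J. Nagloo and A. Pillay, On algebraic relations between solutions of a generic Painlev\'e equation, arXiv:1112.2916; On the algebraic independence of generic Painlev\'e transcendents, arXiv:1209.1562.
\bibitem{pro} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.
\bibitem{smj} M. Sato, T. Miwa and M. Jimbo, Holonomic quantum fields II, Publ. RIMS 15 (1979), 201--278.
\bibitem{tsu1} T. Tsuda, UC hierarchy and monodromy preserving deformation, J. Reine Angew. Math. 690 (2014), 1--34.
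\bibitem{tsu2} T. Tsuda, Hypergeometric solution of a certain polynomial Hamiltonian system of isomonodromy type, Quart. J. Math. 63 (2012), 489--505.
\bibitem{ume} H. Umemura, Second proof of the irreducibility of the first differential equation of Painlev\'e, Nagoya Math. J. 117 (1990), 125--171.
\bibitem{wat} H. Watanabe, Birational canonical transformations and classical solutions of the sixth Painlev\'e equation, Ann. Scuola Norm. Sup. Pisa 27 (1998), 379--425.
\end{thebibliography}

\end{document}
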